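# Sharp linearization stability for the Einstein–scalar field equations with localized sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurylev, Lassas and Uhlmann proved microlocal linearization stability for the Einstein equations coupled to at least five scalar fields under a rank condition. Later work with Oksanen needs four fields with independent differentials. We find the necessary and sufficient condition, for any potential and any number of fields, including none: the property holds on an open set if and only if no open subset carries a timelike or null Killing field preserving the scalar fields. We also prove that all compactly supported conserved sources in a connected open set are integrable if and only if the background has no infinitesimal symmetry there.

## 1. Introduction

### 1.1 The problem

Let $(M,\hat g)$ be a smooth globally hyperbolic spacetime of signature $(-,+,+,+)$. Let $\mathbf t$ be a smooth time function with spacelike Cauchy level sets, and put $M_0=\{\mathbf t<t_0\}$. The open sets $U,V$ below lie in $\{0<\mathbf t<t_0\}$.

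Fix $L\ge0$ and a potential $\mathcal V\in C^\infty(\mathbb R^L)$. For $u=(g,\phi)$ with $\phi:M\to\mathbb R^L$, put
$$
\mathcal E(u)=(\mathcal E^1,\mathcal E^2)=\big(\mathrm{Ein}(g)-T,\ \Box_g\phi-\mathcal V'(\phi)\big),\qquad
T=d\phi\otimes d\phi-\big(\tfrac12|d\phi|_g^2+\mathcal V(\phi)\big)g .
$$
The background $\hat u=(\hat g,\hat\phi)$ is smooth and satisfies $\mathcal E(\hat u)=0$. Let $\mathcal E_{\rm red}$ be the reduction of $\mathcal E$ in the wave gauge $g^{jk}(\Gamma^i_{jk}-\hat\Gamma^i_{jk})=0$, as in [KLU]. For a source $F=(F^1,F^2)$ we consider
$$
\mathcal E_{\rm red}(u)=F\ \text{ in }M_0,\qquad u=\hat u\ \text{ for }\mathbf t<0, \tag{1}
$$
together with the conservation law
$$
D_uF:=\operatorname{div}_gF^1+F^2\cdot d\phi=0. \tag{2}
$$
Given (1), equation (2) says that $\operatorname{div}_g(T+F^1)=0$, and it implies $\mathcal E(u)=F$. Write $D=D_{\hat u}$, and call $f$ *conserved* if $Df=0$. (Some formulas in [KLU] carry a spurious factor $\frac12$ in this law. Formula (2) agrees with [KLU, §5] and [KLOU].)

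Throughout, $r\ge3$ is an arbitrary fixed integer.

**Definition.** A conserved source $f$ with compact support in $V$ is *integrable in $V$* if there are solutions $(u_\varepsilon,F_\varepsilon)$ of (1)–(2), jointly $C^r$ on $[0,\varepsilon_0)\times M_0$, such that all $F_\varepsilon$ are supported in one compact subset of $V$ and
$$(u_0,F_0)=(\hat u,0),\qquad \partial_\varepsilon F_\varepsilon|_{\varepsilon=0}=f .$$

This is the LS property of [KLU]. The sources have finite regularity, and, as in the proof given there, smooth dependence on $\varepsilon$ is understood to a finite order. Here that order can be prescribed.

If a surface $Y$ lies in the coordinate plane $\{x^1=x^2=0\}$, then $I^n(Y)$ consists of the distributions
$$\operatorname{Re}\int e^{i(\theta_1x^1+\theta_2x^2)}\sigma(x,\theta)\,d\theta$$
with $\sigma$ a classical symbol of order $n$.

**Definition** [KLU]. An open set $U$ has the *microlocal linearization stability property* (μ-LS) if the following holds. Take any

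- spacelike surface $Y\subset U$ and lightlike $(y,\eta)\in N^*Y$,
- coordinate neighbourhood $V\subset U$ of $y$ adapted to $Y$, and conic neighbourhood $\mathcal W$ of $(y,\eta)$,
- symmetric tensor $c$ at $y$ with $c(\eta^\sharp,\cdot)=0$, and $d\in\mathbb R^L$.

Then for every sufficiently negative integer $n$ there is a conserved $f\in I^n(Y)$, integrable in $V$, whose symbol has order $-\infty$ outside $\mathcal W$ and whose principal symbol at $(y,\eta)$ is $(c,d)$.

### 1.2 Previous results

The main theorem of [KLU] gives μ-LS when $L\ge5$ and the $5\times L$ matrix $(\partial_j\hat\phi_l;\hat\phi_l)$ has rank five everywhere. The weakest previous hypothesis that I know of is due to Kurylev, Lassas, Oksanen and Uhlmann [KLOU]. They assume that $d\hat\phi_1,\dots,d\hat\phi_4$ are linearly independent at every point, and they note that it suffices for the $d\hat\phi_l$ to span the cotangent space. Under these hypotheses (2) can be solved algebraically for components of $F^2$, which requires $L\ge4$.

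Uhlmann and Wang [UW] use a version of μ-LS as a hypothesis in an inverse problem. Hintz [Hi] characterizes the solvability of the *linearized* vacuum equations with sources. For the source-free Cauchy problem on closed manifolds, linearization stability is characterized by the absence of Killing fields [FM, Mo, AMM].

### 1.3 New results

A *symmetry* on $V$ is a vector field $X$ on $V$ with
$$\mathcal L_X\hat u=(\mathcal L_X\hat g,\,X\hat\phi)=0 .$$
For connected $V$, the symmetries form a space $\mathfrak k(V)$ of dimension at most ten.

**Theorem A.** *An open set $U$ has the μ-LS property if and only if no nonempty open subset of $U$ carries a nowhere vanishing causal symmetry.*

**Theorem B.** *Let $V$ be open and connected.*

*(a) If $\mathfrak k(V)=0$, every conserved $f\in H_c^{r+8}(V)$ is integrable in $V$. If $\mathfrak k(V)\ne0$, some conserved $f\in C_c^\infty(V)$ is not integrable in $V$.*

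*(b) Suppose that no nonzero $X\in\mathfrak k(V)$ lies in the closed future cone at every point of $V$. Then for every conserved $f\in H_c^{r+8}(V)$ there is a conserved $h\in C_c^\infty(V)$ such that $f+h$ is integrable in $V$.*

Under the hypotheses of [KLU] or [KLOU], the equation $X\hat\phi=0$ alone forces $X=0$. Theorem A goes further, because a nonzero causal vector cannot annihilate a timelike covector.

**Corollary.** *Suppose that at each point of a dense subset of $U$, some scalar field $\hat\phi_l$ or some scalar curvature invariant has timelike gradient. Then $U$ has the μ-LS property.*

Here are some examples.

- An FLRW background with a single scalar field and $d\hat\phi\neq0$ has μ-LS. By Theorem B(a), it also has non-integrable conserved sources.
- In vacuum, μ-LS holds inside a Schwarzschild black hole, where the Kretschmann scalar has timelike gradient.
- μ-LS fails in the Schwarzschild exterior, in Minkowski space, and in vacuum plane waves.

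The proof reduces (2) to finitely many equations whose leading terms are quadratic Taub charges, following the scheme of [Mo, AMM]. We cancel these charges with high-frequency wave packets. Nonlinear effects were used to adjust charges in initial data gluing in [CR, MOT]. For the converse, we prove that the charge of a causal symmetry is nonnegative on sources of small support. The timelike case is in the spirit of [BD, QY]. The null case uses a foliation by marginally trapped surfaces, as in the rigidity argument of [Ga].

## 2. Preliminaries

Write $\|\cdot\|_j$ for spacetime Sobolev norms. Fix a compact set $K\subset\{0<\mathbf t<t_0\}$ and an integer $s\ge 8$. We use the following standard facts about quasilinear wave systems [HKM, Ri].

If $F$ is supported in $K$ and small in $H^s$, then (1) has a unique solution $u(F)$. The difference $u(F)-\hat u$ is supported in a fixed compact subset of $\overline{M_0}$, and
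$$
\|u(F)-\hat u\|_{s+1}\le C\|F\|_s,\qquad \|u(F)-u(F')\|_s\le C\|F-F'\|_s. \tag{3}
$$
If $F$ is smooth and depends smoothly on parameters, so does $u(F)$. The linearization $P_u$ of $\mathcal E_{\rm red}$ at $u=u(F)$ satisfies
$$
\|w\|_{j+1}\le C\|P_uw\|_j\qquad(5\le j\le s-1) \tag{4}
$$
for $w$ vanishing in $\mathbf t<0$.

Define the nondegenerate pairing
$$\langle(h,\psi),(h',\psi')\rangle_g=-\tfrac12h^{jk}h'_{jk}+\psi\cdot\psi' .$$
Unless indicated otherwise, pairings and integrals use $\hat g$. For all $u$, $F$ and vector fields $X$,
$$
\operatorname{div}_g\big(F^1(X,\cdot)\big)=(D_uF)(X)-\langle F,\mathcal L_Xu\rangle_g. \tag{5}
$$
In particular, $\int(DF)(X)=0$ whenever $F$ has compact support in $V$ and $X\in\mathfrak k(V)$. The Bianchi identity reads $D_u\mathcal E(u)=0$.

The linearization $\mathcal E'$ of $\mathcal E$ at $\hat u$ is formally self-adjoint for this pairing, since it is the Hessian of the action at a critical point. It satisfies $D\mathcal E'=0$ and $\mathcal E'\mathcal L_Z\hat u=0$ for all $Z$. Put $\bar h=h-\frac12(\operatorname{tr}h)\hat g$ and $B(h,\psi)=\operatorname{div}\bar h$. Then
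$$
P:=P_{\hat u}=\mathcal E'-\tfrac12B^*B=J\Box_{\hat g}+\text{lower order terms},\qquad J(h,\psi)=(-\tfrac12\bar h,\psi).
$$
So $P$ is formally self-adjoint. It has retarded and advanced inverses $G_+,G_-:L^2_c\to H^1_{\rm loc}$, which are adjoint to each other [BGP].

If $Df=0$, then $Z=BG_+f$ solves the wave equation $DB^*Z=\Box Z+\mathrm{Ric}(Z)=0$ and vanishes in the past. Hence $Z=0$ and $\mathcal E'G_+f=f$.

For $X\in\mathfrak k(V)$ and $f\in L^2_c(V)$, define the *charge*
$$
Q_X(f)=-\int\langle f,\mathcal L_XG_+f\rangle .
$$
We regard $Q$ as a quadratic map with values in $\mathfrak k(V)^*$, and write $Q(f,h)$ for its polarization. It is $L^2$-continuous on sources supported in a fixed compact set.

**Lemma 1.** *If $f$ is integrable in $V$, then $Q(f)=0$.*

*Proof.* By (5) and $\mathcal L_X\hat u=0$,
$$\int\langle F_\varepsilon,\mathcal L_X(u_\varepsilon-\hat u)\rangle_{g_\varepsilon}\,dV_{g_\varepsilon}=0 .$$
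Differentiating (1) gives $\partial_\varepsilon u_\varepsilon|_{0}=G_+f$. Divide by $\varepsilon^2$ and let $\varepsilon\to0$. ∎

## 3. A right inverse with compact support

Let $V$ be connected, and exhaust it by connected domains $\Omega\Subset V$ with smooth boundary. A Killing field on a connected set is determined by its restriction to any open subset. So the numbers $\dim\mathfrak k(\Omega)$ are nonincreasing, hence eventually constant, and then $\mathfrak k(\Omega)=\mathfrak k(V)|_\Omega$. We always take $\Omega$ this large, and large enough to contain the supports under discussion.

Let $X_i$ be a basis of $\mathfrak k(V)$. Choose one-forms $\beta_i\in C_c^\infty(\Omega)$ with $\int\beta_i(X_j)=\delta_{ij}$. The subscript $\bar\Omega$ on a function space means support in $\bar\Omega$.

**Lemma 2.** *There is a linear operator $R$, bounded from $H^j_{\bar\Omega}$ to $H^{j+1}_{\bar\Omega}$ for every integer $j\ge0$, such that for all one-forms $\omega$*
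$$
DR\omega=\omega-\sum_i\Big(\int\omega(X_i)\Big)\beta_i. \tag{6}
$$
*In particular, $(I-RD)F$ is conserved for every $F\in H^1_{\bar\Omega}$.*

A general theory of such operators is developed in [IMOT]. We give a direct proof of this version.

*Proof.* On a bounded convex domain in $\mathbb R^4$, the Bogovskiĭ operator $\mathcal B$ gains one Sobolev derivative and preserves support in the closure. It satisfies $\operatorname{div}\mathcal Ba=a-(\int a)\vartheta$ for a fixed bump function $\vartheta$ [CM, §3]. Put
$$
A_{jk}=(\mathcal B\omega_j)_k,\qquad b_{jkl}=(\mathcal BA_{[jk]})_l,\qquad S_{jk}=A_{(jk)}+\partial_l(b_{jlk}+b_{klj}).
$$
Then $S$ is symmetric and gains one derivative over $\omega$. Since $b$ is antisymmetric in its first two indices,
$$\partial_kS_{jk}=\partial_kA_{(jk)}+\partial_lA_{[jl]}=\omega_j$$
modulo smoothing operators of finite rank.

Cover $\bar\Omega$ by charts in which $\Omega$ is a ball or a half-ball, and use a partition of unity. This gives $R_0:H^j_{\bar\Omega}\to H^{j+1}_{\bar\Omega}$ with $DR_0=I+\mathcal K$, where $\mathcal K$ also gains one derivative.

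The operator $\mathcal K$ is compact on $L^2_{\bar\Omega}$. Let $\Pi$ be the Riesz projection onto the generalized kernel of $I+\mathcal K$, a finite-dimensional subspace of $C^\infty_{\bar\Omega}$. The operator $T_1=(I+\mathcal K)^{-1}(I-\Pi)$ is bounded on $L^2_{\bar\Omega}$. It satisfies $T_1=I-\Pi-\mathcal KT_1$, so it is bounded on every $H^j_{\bar\Omega}$. With $R_1=R_0T_1$ we have $DR_1=I-\Pi$.

Thus $\mathcal R=D(C^\infty_{\bar\Omega})$ contains all smooth elements of $\ker\Pi$. It is therefore the common kernel in $C^\infty_{\bar\Omega}$ of finitely many functionals that factor through $\Pi$. These functionals are given by $L^2$ vector fields $X$ on $\Omega$. By (5), they satisfy $\mathcal L_X\hat u=0$ weakly, so they are smooth symmetries. Hence $\mathcal R$ is exactly the annihilator of $\mathfrak k(V)$ in $C^\infty_{\bar\Omega}$.

Choose a linear right inverse $R_2$ of $D$ on the finite-dimensional space $\mathcal R\cap\operatorname{ran}\Pi$, with values in $C^\infty_{\bar\Omega}$. Let $\omega'$ be the right side of (6). Then $\Pi\omega'=\omega'-DR_1\omega'$ annihilates $\mathfrak k(V)$, and we may set $R\omega=R_1\omega'+R_2\Pi\omega'$. ∎

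## 4. Reduction to the charges

**Proposition 3.** *Let $V$ be connected and let $f\in H_c^{r+8}(V)$ be conserved, with $Q(f)=0$. Suppose that $h\mapsto Q(f,h)$ maps the conserved sources in $C_c^\infty(V)$ onto $\mathfrak k(V)^*$. Then $f$ is integrable in $V$.*

*Proof.* Put $s=r+8$. Choose smooth conserved $h_1,\dots,h_m$ such that the $Q(f,h_i)$ form a basis of $\mathfrak k(V)^*$. For small $p\in\mathbb R^{m+1}$ put $f_p=p_0f+\sum p_ih_i$.

*Step 1: a fixed point.* Let $\mathcal N(F)=(D_{u(F)}-D)F$. This expression is supported in $\operatorname{supp}F$ and contains at most first derivatives of $F$ and $u(F)$. By (3),
$$
\|\mathcal N(F)-\mathcal N(F')\|_{s-1}\le C(\|F\|_s+\|F'\|_s)\|F-F'\|_s .
$$
The contraction principle in $H^s_{\bar\Omega}$ gives a unique small solution $F=F(p)$ of
$$
F=f_p-R\mathcal N(F), \tag{7}
$$
and $F(p)=f_p+O(|p|^2)$. Write $u=u(F(p))$. By (6),
$$
D_uF=DF+\mathcal N(F)=\sum_i\lambda_i\beta_i
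$$
for some numbers $\lambda_i$. The matrix $\int\beta_i(X_j)\,dV_g$ is close to the identity. By (5), it follows that $D_uF=0$ if and only if
$$
q_X(p):=-\int\langle F,\mathcal L_X(u-\hat u)\rangle_g\,dV_g=0\qquad\text{for all }X\in\mathfrak k(V). \tag{8}
$$

*Step 2: $F$ and $u$ are jointly $C^{s-6}$ in $(p,x)$.* First suppose that $f$ is smooth. The iterates $F_0=0$, $F_{j+1}=f_p-R\mathcal N(F_j)$ and $u_j=u(F_j)$ are then smooth in $(p,x)$, and $\|F_j\|_s\le C|p|$. We claim that, for small $p$ and uniformly in $j$,
$$
\|\partial_p^\alpha F_j\|_{s-k}+\|\partial_p^\alpha(u_j-\hat u)\|_{s-k+1}\le C\qquad(|\alpha|=k\le s-5). \tag{9}
$$
The case $k=0$ follows from (3). Assume the claim for orders below $k$, and apply $\partial_p^\alpha$ to (1). The difference $P_{u_j}\partial_p^\alpha u_j-\partial_p^\alpha F_j$ involves only $\partial_x^{\le2}\partial_p^\beta u_j$ with $|\beta|<k$. It is therefore bounded in the algebra $H^{s-k}$. By (4),
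$$\|\partial_p^\alpha u_j\|_{s-k+1}\le C\|\partial_p^\alpha F_j\|_{s-k}+C .$$
In $\partial_p^\alpha\mathcal N(F_j)$, each term containing $\partial_p^\alpha F_j$ or $\partial_p^\alpha u_j$ has a factor of size $O(|p|)$. The remaining terms are bounded in $H^{s-k-1}$. Hence
$$
\|\partial_p^\alpha F_{j+1}\|_{s-k}\le C+C|p|\,\|\partial_p^\alpha F_j\|_{s-k},
$$
which proves (9).

These bounds depend on $f$ only through $\|f\|_s$, and they do not use $Df=0$. The fixed point of (7) depends continuously on $f$. So the bounds pass to the limit $j\to\infty$ and, by approximation, to $f\in H^s$. By Sobolev embedding, all $(p,x)$-derivatives of order at most $s-5$ are bounded. This proves Step 2.

*Step 3: solving (8).* Put $p=\varepsilon(1,a)$ with $a\in\mathbb R^m$. The quotients $F/\varepsilon$ and $(u-\hat u)/\varepsilon$ are $C^{s-7}$ in $(\varepsilon,a,x)$. Therefore $\tilde q(\varepsilon,a)=\varepsilon^{-2}q(\varepsilon,\varepsilon a)$ is of class $C^{s-8}=C^r$, and
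$$\tilde q(0,a)=Q\Big(f+\sum a_ih_i\Big).$$
This vanishes at $a=0$ and has invertible differential there. The implicit function theorem gives a $C^r$ curve $a(\varepsilon)$ with $a(0)=0$ and $\tilde q(\varepsilon,a(\varepsilon))=0$. The required family is $F_\varepsilon=F(\varepsilon,\varepsilon a(\varepsilon))$. ∎

## 5. Wave packets and the proof of Theorem B

Fix $y\in V$ and a future null vector $\ell\in T_yM$. In a small causally convex neighbourhood $O\subset V$ of $y$, solve the eikonal equation with $\varphi(y)=0$ and $\nabla\varphi(y)=\ell$. Choose orthonormal spacelike vector fields $e_1,e_2$ orthogonal to $\nabla\varphi$, and put
$$
c=e_1^\flat\otimes e_1^\flat-e_2^\flat\otimes e_2^\flat,\qquad \mathbf c=(c,0).
$$
Then $c(\nabla\varphi,\cdot)=0$ and $\langle\mathbf c,J^{-1}\mathbf c\rangle=2$. Let $a=\rho\,\mathbf c$, where $0\le\rho\in C_c^\infty(O)$ and $\rho(y)>0$.

We have
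$$P(e^{i\lambda\varphi}b)=e^{i\lambda\varphi}(i\lambda\mathcal Tb+Pb),\qquad \mathcal T=2J\nabla_{\nabla\varphi}+\text{terms of order zero}.$$
Let $b^+$ and $b^-$ be the retarded and advanced solutions of $\mathcal Tb^\pm=a$. Let $\rho^+(x)$ and $\rho^-(x)$ be the integrals of $\rho$ over the past and future parts, respectively, of the integral curve of $\nabla\varphi$ through $x$. Since $\rho\ge0$, variation of constants gives
$$
b^\pm(x)=\pm\tfrac12\rho^\pm(x)\big(J^{-1}\mathbf c(y)+o(1)\big) \tag{10}
$$
as $x\to y$ and $\operatorname{supp}\rho$ shrinks to $y$.

Let $\mathcal C\subset\mathfrak k(V)^*$ be the set of all limits of sequences $Q(h_j)$, where the $h_j$ are smooth conserved sources, supported in a common compact subset of $V$, that tend weakly to zero in $L^2$.

**Lemma 4.** *The set $\mathcal C$ is a convex cone. For each $y\in V$ and each future null $\ell\in T_yM$, its closure contains the functional $X\mapsto-\hat g(X(y),\ell)$.*

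*Proof.* Scaling shows that $\mathcal C$ is a cone. Given two sequences $h_j,h'_j$ as above, weak convergence lets us pass to a subsequence of the second so that $Q(h_j,h'_j)\to0$. So $\mathcal C$ is closed under addition.

With $a$ as above, $D(a\cos\lambda\varphi)=(Da)\cos\lambda\varphi$ tends weakly to zero in $L^2$ as $\lambda\to\infty$. The operator $R$ is compact on $L^2_{\bar\Omega}$. Hence the smooth conserved source
$$h_\lambda=(I-RD)(a\cos\lambda\varphi)$$
differs from $a\cos\lambda\varphi$ by $o(1)$ in $L^2$. The energy estimate gives
$$G_+(a\cos\lambda\varphi)=\lambda^{-1}b^+\sin\lambda\varphi+O(\lambda^{-1})\quad\text{in }H^1_{\rm loc}(O).$$
Consequently, by (10),
$$
\lim_{\lambda\to\infty}Q_X(h_\lambda)=-\frac12\int(X\varphi)\langle a,b^+\rangle=\frac12\Big(\int\rho\rho^+\Big)\big(-\hat g(X(y),\ell)+o(1)\big).
$$
Normalize $\rho$ so that $\int\rho\rho^+=2$, and shrink its support. ∎

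*Proof of Theorem B(a).* If $\mathfrak k(V)=0$, Proposition 3 applies to every conserved $f$. If $X\neq0$ is a symmetry, choose $y$ and $\ell$ with $\hat g(X(y),\ell)\ne0$. Lemma 4 gives a smooth conserved $f$ with $Q_X(f)\ne0$. By Lemma 1, it is not integrable. ∎

*Proof of Theorem B(b).* Suppose $\overline{\mathcal C}\neq\mathfrak k(V)^*$. By separation and Lemma 4, some nonzero symmetry $X$ satisfies $\hat g(X,\ell)\le0$ for all future null vectors $\ell$ over $V$. Then $X$ lies in the closed future cone everywhere, contrary to the hypothesis. So $\mathcal C$ is dense.

Let $\xi_1,\dots,\xi_m$ be a basis of $\mathfrak k(V)^*$. Choose smooth conserved sources $h_i^\pm$ one after another, each far out in a suitable weakly null sequence. In this way we can make $Q(h_i^\pm)$ arbitrarily close to $\pm\xi_i$, and all cross terms among $f$ and the $h_i^\pm$ arbitrarily small.

Fix $A>0$ with $A^2$ larger than the absolute values of the coordinates of $Q(f)$. The quadratic polynomial map
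$$
\mathbb R^m\ni a\longmapsto Q\Big(f+\sum_i(a_ih_i^++Ah_i^-)\Big)
$$
can then be made arbitrarily close, coefficient by coefficient, to
$$a\longmapsto Q(f)+\sum_i(a_i^2-A^2)\xi_i .$$
The latter has a zero with all $a_i>0$, where its differential is invertible. So the former also has a zero with invertible differential. Let $h=\sum(a_ih_i^++Ah_i^-)$ at that zero. Proposition 3 applies to $f+h$. ∎

## 6. Sufficiency in Theorem A

Let $Y,y,\eta,V,\mathcal W,c,d$ be as in the definition of μ-LS. We may shrink $V$ and assume that it is connected. It satisfies the hypothesis of Theorem B(b), since a symmetry violating that hypothesis would be causal on the open set where it is nonzero.

Let $n\le-r-10$, so that $I^n(Y)\subset H^{r+8}_{\rm loc}$. Choose a complex classical conormal distribution $f_0$ of order $n$, supported close to $y$, with symbol supported in a small cone about $(y,\eta)$ and principal symbol $(c,d)$ there.

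The principal symbol of $D$ is $(F^1,F^2)\mapsto iF^1(\xi^\sharp,\cdot)$, which is surjective for all $\xi\ne0$. So $D$ has a classical pseudodifferential right parametrix $T_0$ of order $-1$. Take $\chi\in C_c^\infty(V)$ equal to one near $\operatorname{supp}f_0$, and put
$$f_1=f_0-\chi T_0Df_0 .$$
Then $f_1$ is classical conormal of order $n$, its symbol has order $-\infty$ outside $\mathcal W$, and $Df_1\in C_c^\infty(V)$. Its principal symbol at $(y,\eta)$ is still $(c,d)$, because $c(\eta^\sharp,\cdot)=0$.

The source $f=\operatorname{Re}(f_1-RDf_1)$ is conserved. By Theorem B(b), $f+h$ is integrable in $V$ for some smooth conserved $h$. The smooth terms $RDf_1$ and $h$ change the symbol only by terms of order $-\infty$. This proves μ-LS. ∎

## 7. Local positivity of causal charges

**Proposition 5.** *Let $X$ be a future-directed symmetry near $y$ which is either timelike at $y$, or null and nonzero near $y$. Then $y$ has a neighbourhood $V$ such that $Q_X(f)\ge0$ for all conserved $f\in C_c^\infty(V)$.*

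### 7.1 Reduction to Cauchy data

We use coordinates $(t,x,z)\in\mathbb R\times\mathbb R^2\times\mathbb R$, centred at $y$ and orthonormal there, to be specified in each case. Replace the components of $\hat g,\hat\phi,X$ by their values at $\delta(t,x,z)$, and replace $\mathcal V$ by $\delta^2\mathcal V$. With the corresponding rescaling of sources, this preserves the equations and the sign of $Q_X$.

On the box $|t|,|x|,|z|<5$, the background now differs from Minkowski space with a constant scalar field by $O(\delta)$ in every $C^k$ norm. Constants below are independent of $\delta$, which is small.

Let $\Sigma=\{t=1/4\}$. Choose $V\Subset\{t<1/4\}$ so small that the part of $J^+(\bar V)$ in the box with $t\le 1/4$ is a compact subset of $\{|x|^2+z^2<1/4\}$. This is possible by strong causality.

Let $\mathbf n$ be the future unit normal to $\Sigma$. The Cauchy data are $(\gamma,k,\phi,\pi)$, with $k=\nabla\mathbf n$ and $\pi=\mathbf n\phi$. The constraint expressions are
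$$
\begin{aligned}
\mathcal E^1(\mathbf n,\mathbf n)&=\tfrac12\big(\mathrm{Scal}_\gamma-|k|^2+(\operatorname{tr}k)^2-|\pi|^2-|d\phi|_\gamma^2\big)-\mathcal V,\\
\mathcal E^1(\mathbf n,\cdot)|_{T\Sigma}&=\operatorname{div}k-d\operatorname{tr}k-\pi\cdot d\phi .
\end{aligned}\tag{11}
$$
Define a functional of the data by
$$H=-\int_\Sigma\mathcal E^1(\mathbf n,\tilde X)\,dV_\gamma .$$
Here the normal and tangential components of $\tilde X$ may be any smooth pointwise functions of position and $\gamma$ that give $X$ at the background.

Let $w$ be smooth on the box, with support meeting $\{t\le1/4\}$ in a compact set. Integrate (5) for $u=\hat u+\varepsilon w$ and $F=\mathcal E(u)$. By the Bianchi identity,
$$
-\int_\Sigma\mathcal E^1(\hat u+\varepsilon w)(\mathbf n,X)\,dV_\gamma=-\varepsilon^2\int_{t<1/4}\langle\mathcal E'w,\mathcal L_Xw\rangle+O(\varepsilon^3). \tag{12}
$$
Every compactly supported variation of the data arises from such a $w$. Since $\mathcal E(\hat u)=0$, it follows that the first variation of $H$ vanishes at the background. Thus along *any* smooth compactly supported deformation of the data with tangent $v$,
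$$H=\varepsilon^2E(v)+O(\varepsilon^3),$$
where the quadratic form $E$ depends only on $v$.

Now let $f\in C_c^\infty(V)$ be conserved. Take $w=G_+f+\mathcal L_Z\hat u$, where $Z$ is any smooth vector field compactly supported in the box, and let $v$ be the induced variation of the data. We have $\mathcal E'w=f$, which vanishes near $\Sigma$. So $v$ satisfies the linearized constraints, and replacing $X$ by $\tilde X$ changes the left side of (12) by $O(\varepsilon^3)$. Moreover, by (5),
$$\int\langle f,\mathcal L_X\mathcal L_Z\hat u\rangle=\int\langle f,\mathcal L_{[X,Z]}\hat u\rangle=0 .$$
Therefore
$$
Q_X(f)=E(v)\qquad\text{for every choice of the gauge }Z. \tag{13}
$$

We need one tool for localizing gauge transformations. Let $e$ be the Euclidean metric. For a pair $\Xi=(\alpha,Z)$ consisting of a function and a vector field, put $\Gamma_0\Xi=(\mathcal L_Ze,\nabla^2\alpha)$, measured in $H^1\times L^2$.

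**Lemma 6.** *Let $B_1\subset B_2$ be the concentric balls of radii $1$ and $2$ in $\mathbb R^m$, $m\ge2$. There is a linear map $\Xi\mapsto\Xi'$ from $H^2(B_2)$ to $H_0^2(B_1)$, acting separately on $\alpha$ and $Z$, such that*
$$
\|\Gamma_0(\Xi-\Xi')\|_{B_2}\le C\|\Gamma_0\Xi\|_{B_2\setminus B_1},\qquad \|\Xi'\|_{H^2}\le C\|\Gamma_0\Xi\|_{B_2}.
$$

*Proof.* The shell $B_2\setminus B_1$ is connected. Subtract from $\Xi$ its $L^2(B_2\setminus B_1)$-projection onto the finite-dimensional kernel of $\Gamma_0$. The Korn and Poincaré inequalities then give
$$\|\Xi\|_{H^2(B_2\setminus B_1)}\le C\|\Gamma_0\Xi\|_{B_2\setminus B_1}.$$
Extend this restriction to $\Xi''\in H^2(B_2)$ by a bounded linear operator, and put $\Xi'=\Xi-\Xi''$. This gives the first estimate. The second follows from the first and the same inequalities in $H^2_0(B_1)$. ∎

### 7.2 The timelike case

Normalize $X$ and choose the coordinates so that $X(y)=\partial_t$. Keep the normal and tangential components of $\tilde X$ fixed. They are $1+O(\delta)$ and $O(\delta)$. For $v=(\dot\gamma,\dot k,\dot\phi,\dot\pi)$ put
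$$
\|v\|^2=\int_{\mathbb R^3}|\nabla\dot\gamma|^2+|\dot k|^2+|\nabla\dot\phi|^2+|\dot\pi|^2 .
$$

A gauge field equal to $\alpha\mathbf n+Z$ on $\Sigma$, with $Z$ tangential, changes $v$ by a term $\Gamma_\delta\Xi$, where $\Xi=(\alpha,Z)$. The variation formulas for a hypersurface give
$$\|\Gamma_\delta\Xi-(\Gamma_0\Xi,0,0)\|\le C\delta\|\Xi\|_{H^2}\qquad(\Xi\in H_0^2(B_1)).$$
Fix $\mu>0$. Among gauges $\Xi\in C_c^\infty(B_1)$, choose one for which $\|v\|$ is within $\mu$ of its infimum. By density,
$$
\|v\|\le\|v-\Gamma_\delta\Xi\|+\mu\qquad\text{for all }\Xi\in H^2_0(B_1). \tag{14}
$$

Expand (11) and integrate by parts once. This gives $E(v)=E_0(v)+O(\delta)\|v\|^2$, where
$$
\begin{aligned}
E_0(v)={}&\frac18\int|\nabla\dot\gamma|^2-|\nabla\operatorname{tr}\dot\gamma|^2-2|\operatorname{div}\dot\gamma|^2+2\operatorname{div}\dot\gamma\cdot\nabla\operatorname{tr}\dot\gamma\\
&+\frac12\int|\dot k|^2-(\operatorname{tr}\dot k)^2+|\nabla\dot\phi|^2+|\dot\pi|^2 .
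\end{aligned}
$$
Take Fourier transforms, keeping the same letters. Use an orthonormal frame whose third vector is $\xi/|\xi|$, and sum $A,B$ over $1,2$. The gravitational part of the integrand becomes
$$
\tfrac18|\xi|^2\big(|\dot\gamma_{AB}|^2-|\dot\gamma_{AA}|^2\big)+\tfrac12\big(|\dot k_{AB}|^2+2|\dot k_{A3}|^2-|\dot k_{AA}|^2-2\operatorname{Re}\dot k_{AA}\overline{\dot k_{33}}\big),
$$
where $\dot\gamma_{AA}$ and $\dot k_{AA}$ denote the two-dimensional traces.

The variation $v$ satisfies the flat linearized constraints up to an error of size $C\delta\|v\|$ in $\dot H^{-1}(\mathbb R^3)$. Here we use $L^2(B_1)\subset\dot H^{-1}(\mathbb R^3)$. The Hamiltonian constraint and the third momentum constraint therefore give
$$\big\||\xi|\dot\gamma_{AA}\big\|_{L^2}+\|\dot k_{AA}\|_{L^2}\le C\delta\|v\| .$$
Let $v^\perp$ be obtained from $v$ by deleting the Fourier components $\dot\gamma_{j3}=\dot\gamma_{3j}$, $j=1,2,3$, and $\dot k_{33}$. We conclude that
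$$
E(v)\ge\tfrac18\|v^\perp\|^2-C\delta\|v\|^2. \tag{15}
$$

The deleted part has the form $(\Gamma_0\Xi,0,0)$ with $\Xi\in H^2_{\rm loc}(\mathbb R^3)$. Indeed, solving for $\Xi$ requires division by $|\xi|$ or $|\xi|^2$. The Fourier transform of $v$ is bounded, and $|\xi|^{-2}$ is locally integrable.

Outside $B_1$ we have $(\Gamma_0\Xi,0,0)=-v^\perp$. Lemma 6 and the Sobolev inequality give $\Xi'\in H_0^2(B_1)$ with
$$\|v-(\Gamma_0\Xi',0,0)\|\le C\|v^\perp\|,\qquad \|\Xi'\|_{H^2}\le C\|v\| .$$
By (14), $\|v\|\le C\|v^\perp\|+C\delta\|v\|+\mu$. For small $\delta$, (15) now gives $E(v)\ge-C\mu^2$. By (13), letting $\mu\to0$ proves $Q_X(f)\ge0$.

### 7.3 The null case

In this case the charge does not control all spatial derivatives, so a different argument is needed.

**Step 1: the foliation.** A null Killing field is geodesic and has zero expansion and shear. Here also $\mathrm{Ric}(X,X)=|X\hat\phi|^2=0$. By the Raychaudhuri equation, the twist of $X$ vanishes. So we can choose the coordinates such that
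$$X^\flat=-W\,d(t-z),\qquad W(y)=1 .$$
After rescaling, $W=1+O(\delta)$ in every $C^k$ norm.

Foliate $\Sigma$ by the level sets of $z$. For arbitrary Cauchy data, let $\sigma$ be the metric of the leaves, $\mathsf K$ their Gauss curvature, and $\nu=N^{-1}(\partial_z-\beta)$ their unit normal in $\Sigma$, with lapse $N$ and shift $\beta$. Put $\ell=\mathbf n+\nu$. Let $\chi$ be the null second fundamental form of the leaves with respect to $\ell$, and define on the leaves
$$
\theta=\operatorname{tr}_\sigma\chi,\qquad p=\ell\phi,\qquad \omega=k(\nu,\cdot)-d\log N .
$$
For the rest of this section, $\nabla$, $\operatorname{div}$ and $\Delta$ act along the leaves.

The variation formula for the null expansion ([AMS, Lemma 3.1]; see also [Ga, §3]) reads
$$
\nu\theta=\mathsf K+\operatorname{div}\omega-|\omega|^2-\tfrac12|\chi|^2-\mathrm{Ein}(\mathbf n,\ell)-\tfrac12\theta^2+\theta\operatorname{tr}k .
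$$
Since $T(\mathbf n,\ell)=\frac12|p|^2+\frac12|\nabla\phi|^2+\mathcal V$, we obtain
$$
-\mathcal E^1(\mathbf n,\ell)=\tfrac12|\chi|^2+\tfrac12|p|^2+|\omega|^2+\tfrac12|\nabla\phi|^2+\mathcal V-\mathsf K-\operatorname{div}\omega+\Theta, \tag{16}
$$
where $\Theta=\nu\theta+\frac12\theta^2-\theta\operatorname{tr}k$.

At the background, $X=(W/N)\ell$. Since $X$ is a symmetry, $\chi$ and $p$ vanish there. Take $\tilde X=(W/N)\ell$ for all data, with $W$ fixed. Then $H$ is the integral of (16) against $W\,dA_\sigma\,dz$.

The variables $(\sigma,N,\beta,\chi,\omega,\operatorname{tr}k,\phi,p)$ parametrize the data. We compute $E(v)$ along the path that is affine in all of them except $\chi$, for which we take
$$\chi_\varepsilon=\varepsilon\big(\dot\chi+\tfrac12(\dot\theta-\operatorname{tr}_{\sigma_\varepsilon}\dot\chi)\sigma_\varepsilon\big).$$
This choice makes $\theta_\varepsilon=\varepsilon\dot\theta$.

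By the Gauss–Bonnet and divergence theorems, $\int(\mathsf K+\operatorname{div}\omega)\,dA$ is constant along the path. So the weight $W$ on these two terms can be replaced by $W-1=O(\delta)$. Write $|\cdot|_j$ for the norm of $L^2_zH^j_x$. After one integration by parts in $x$,
$$
\begin{aligned}
E(v)={}&\int\Big(\tfrac12|\dot\chi|^2+\tfrac12|\dot p|^2+|\dot\omega|^2+\tfrac12|\nabla\dot\phi|^2\Big)dx\,dz+E_\Theta\\
&+O(\delta)\big(|\dot\chi|_0^2+|\dot p|_0^2+|\dot\omega|_0^2+|\dot\phi|_1^2+|\dot\sigma|_1^2\big),
\end{aligned}\tag{17}
$$
where
$$
E_\Theta=\int W\Big[\dot\nu(\dot\theta)+\tfrac12\dot\theta^2-\dot\theta\,(\operatorname{tr}k)^{\cdot}+\tfrac12\operatorname{tr}\dot\sigma\,\big(\nu\dot\theta-\dot\theta\operatorname{tr}k\big)\Big]dA\,dz .
$$

**Step 2: the gauge.** The gauge field $\zeta\partial_z$ replaces each leaf by a graph. It produces the variations
$$
\dot\chi\simeq-\nabla^2\zeta,\qquad \dot\omega\simeq-\nabla\zeta_z,\qquad \dot\nu\simeq-\zeta_z\partial_z-\nabla\zeta,\qquad \dot\sigma,\ \dot\phi,\ \dot p,\ (\operatorname{tr}k)^\cdot\simeq0. \tag{18}
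$$
Here $\simeq$ allows errors that are linear in $\nabla^{\le2}\zeta$ and $\nabla^{\le1}\zeta_z$, with smooth $O(\delta)$ coefficients. More precisely, $\dot\phi=\zeta\partial_z\hat\phi$, and $\dot\sigma$ involves only $\nabla^{\le1}\zeta$. Also, the expansion of a graph depends only on that graph. Hence $\dot\theta=\mathsf L\zeta$, where $\mathsf L=-\Delta+O(\delta)$ is a second-order operator in $x$ alone.

The variation induced by $G_+f$ is supported in $|x|^2+z^2<1/4$. On each disc $|x|<2$, solve the Dirichlet problem for $\mathsf L$ so that the gauge $\zeta\partial_z$ achieves
$$
\dot\theta=0\ \text{ for }|x|<2,\qquad \zeta=0\ \text{ for }|x|=2 .
$$
This is possible for small $\delta$. The solution is smooth and vanishes for $|z|\ge1/2$.

On the annular region $\mathcal A=\{1<|x|<2\}$ we have $\mathsf L\zeta=0$ and $\mathsf L\zeta_z=-[\partial_z,\mathsf L]\zeta$. Put
$$\mathcal Z=|\zeta|_{2,\mathcal A}+|\zeta_z|_{1,\mathcal A}.$$
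Extend $\zeta$ smoothly, with support in $|x|<3$, by a fixed linear extension operator in $x$ that uses only its values near $|x|=2$. Elliptic boundary regularity gives
$$
|\zeta|_{4,\{|x|>3/2\}}+|\zeta_z|_{4,\{|x|>3/2\}}\le C\mathcal Z. \tag{19}
$$

Next consider smooth gauge fields tangent to the leaves and supported in $\{|x|<1,\,|z|<1\}$. They change neither $\dot\theta$ nor the variation in $|x|>1$. Fix $\mu>0$, and choose such a field so that $|\dot\sigma|_{1,\{|x|<2\}}$ is within $\mu$ of its infimum. For the resulting $v$, let $\mathcal P\ge0$ be the part of the first integral in (17) over $|x|<2$.

**Step 3: the exterior contribution.** The integrand of $E_\Theta$ vanishes for $|x|<2$. For $|x|>2$, the variation is given by (18). By (19), the exterior part of the first line of (17) equals, up to $O(\delta)\mathcal Z^2$, the integral over $|x|>2$ of
$$
\tfrac12|\nabla^2\zeta|^2+|\nabla\zeta_z|^2+\zeta_z\Delta\zeta_z+\nabla\zeta\cdot\nabla\Delta\zeta+\tfrac12(\Delta\zeta)^2
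=\operatorname{div}\big(\zeta_z\nabla\zeta_z+\Delta\zeta\,\nabla\zeta\big)-\det\nabla^2\zeta .
$$
All operators in this identity are Euclidean.

On $|x|=2$ we have $\zeta_z=0$ and $\mathsf L\zeta=0$. So, by (19) and the trace theorem, the divergence contributes $O(\delta)\mathcal Z^2$. Since $\zeta$ has compact support and vanishes on the circle, on each leaf
$$
-\int_{|x|>2}\det\nabla^2\zeta=\int_{|x|<2}\det\nabla^2\zeta=\frac14\oint_{|x|=2}|\nabla\zeta|^2\,ds\ \ge0 .
$$
Therefore
$$
E(v)\ge\mathcal P-C\delta\big(\mathcal P+\mathcal Z^2+|\dot\phi|_1^2+|\dot\sigma|_1^2\big). \tag{20}
$$
In (20) and below, unmarked norms are taken over $|x|<2$.

**Step 4: control of the errors.** Both $\zeta$ and $\zeta_z$ vanish on $|x|=2$, and no nonzero affine function vanishes on a circle. The Poincaré inequality and (18) give
$$\mathcal Z\le C\big(|\nabla^2\zeta|_{0,\mathcal A}+|\nabla\zeta_z|_{0,\mathcal A}\big)\le C\mathcal P^{1/2}+C\delta\mathcal Z .$$
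The function $\dot\phi$ also vanishes on $|x|=2$. Hence
$$
\mathcal Z+|\dot\phi|_1\le C\mathcal P^{1/2}. \tag{21}
$$

It remains to estimate $\dot\sigma$. Let $\kappa=\frac12(\partial_A\partial_B\dot\sigma_{AB}-\Delta\dot\sigma_{AA})$ be its flat linearized Gauss curvature. By the linearized constraints, the linearization of (16) vanishes. Since $\dot\Theta=0$ in $|x|<2$, this gives
$$
|\kappa|_{-1}\le C|\dot\omega|_0+C\delta\big(|\dot\sigma|_1+|\dot\phi|_1\big). \tag{22}
$$

On each disc, solve $-\Delta\varrho=\kappa$ with $\varrho\in H_0^1(B_2)$. The tensor $\dot\sigma-2\varrho e$ has zero linearized curvature. By Saint-Venant's theorem it equals $\mathcal L_Ze$ for some $Z\in H^2(B_2)$. Apply Lemma 6 on each leaf. We obtain $Z'\in L^2_zH^2_0(B_1)$ with
$$
|\dot\sigma-\mathcal L_{Z'}e|_1\le C\big(|\kappa|_{-1}+|\dot\sigma|_{1,\mathcal A}\big),\qquad |Z'|_2\le C|\dot\sigma|_1 .
$$
By Step 2, $|\dot\sigma|_{1,\mathcal A}\le C\delta\mathcal Z$. The near-minimality of $\dot\sigma$ extends by density to the gauge $Z'$. Hence
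$$
|\dot\sigma|_1\le|\dot\sigma-\mathcal L_{Z'}\sigma|_1+\mu\le C|\kappa|_{-1}+C\delta\big(\mathcal Z+|\dot\sigma|_1\big)+\mu .
$$
With (21) and (22), this gives $|\dot\sigma|_1\le C(\mathcal P^{1/2}+\mu)$.

Substituting in (20), we get $Q_X(f)=E(v)\ge(1-C\delta)\mathcal P-C\mu^2\ge-C\mu^2$. Let $\mu\to0$. This proves Proposition 5. ∎

## 8. Necessity in Theorem A

Suppose an open subset of $U$ carries a nowhere vanishing causal symmetry $X$. Either $X$ is timelike somewhere, or it is null throughout. After a change of sign, Proposition 5 applies at some point $y$.

Choose a future null vector $\ell$ at $y$ with $\hat g(X,\ell)\ne0$, and take $\varphi$ and $\mathbf c$ as in §5. Use coordinates with $x^1=\varphi$ and $x^2=\mathbf t-\mathbf t(y)$. Let $V\subset U$ be a small connected causally convex neighbourhood of $y$ in which Proposition 5 holds, with $\bar V$ compact in the domain of $X$. Put
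$$
Y=\{x^1=x^2=0\}\cap V,\qquad \eta=d\varphi(y),\qquad \mathcal W=\{\theta_1>|\theta_2|\}.
$$
The surface $Y$ is spacelike, and $\mathbf c(y)$ is an admissible principal symbol at $(y,\eta)$.

Suppose μ-LS provides a source $f\in I^n(Y)$ for these data. By Lemma 1, $Q_X(f)=0$. (By the choice of $V$, this would hold even if the supports of the $F_\varepsilon$ were allowed to approach $\partial V$.)

Mollifying and applying $I-RD$ approximates any conserved source in $H^1_c(V)$ by smooth conserved ones. So $Q_X\ge0$ on all such sources. It follows that $Q_X(f,h)=0$ for every conserved $h\in C_c^\infty(V)$.

Since $V$ is causally convex, the $G_\pm$ restrict to the Green operators of $P$ on $V$. These commute with $\mathcal L_X$ and are adjoint to each other. Hence
$$
\int\langle f,\mathcal L_X(G_+-G_-)h\rangle=-2Q_X(f,h)=0. \tag{23}
$$
By linearity, this also holds for complex conserved $h$.

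We contradict (23) with a wave packet. Let $a_0=\rho\,\mathbf c$ as in §5, with $O=V$, and fix $m>-n$. The symbol of $D$ is surjective, so we can choose $a_1,\dots,a_m$, supported in $\operatorname{supp}\rho$, with $i\,a^1_{j+1}(\nabla\varphi,\cdot)=-Da_j$. Put
$$
\tilde h_\lambda=e^{i\lambda\varphi}\sum_{j=0}^m\lambda^{-j}a_j,\qquad h_\lambda=(I-RD)\tilde h_\lambda .
$$
Then $D\tilde h_\lambda=O(\lambda^{-m})$ in $L^2$. So $h_\lambda$ is smooth and conserved, and $h_\lambda-\tilde h_\lambda=O(\lambda^{-m})$ in $L^2$.

Solving the transport equations to order $m$ and using the energy estimate gives
$$
\mathcal L_X(G_+-G_-)h_\lambda=e^{i\lambda\varphi}\Big((X\varphi)(b^+-b^-)+\sum_{j=1}^m\lambda^{-j}q_j\Big)+O(\lambda^{-m})
$$
in $L^2_{\rm loc}(V)$, with smooth $q_j$.

Let $\sigma_0$ be the principal symbol of $f$. It vanishes in the direction $-d\varphi$, by the choice of $\mathcal W$. Fourier inversion in $(x^1,x^2)$ shows that, for every smooth $q$,
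$$
\int\langle f,q\rangle e^{i\lambda\varphi}=\lambda^n\int_Y\big\langle\overline{\sigma_0(\cdot,d\varphi)},q\big\rangle\,dS+o(\lambda^n),
$$
where $dS$ is a smooth positive density on $Y$. Thus (23), applied to $h_\lambda$, implies
$$
\int_Y(X\varphi)\big\langle\overline{\sigma_0(\cdot,d\varphi)},\,b^+-b^-\big\rangle\,dS=0. \tag{24}
$$

Now shrink $\operatorname{supp}\rho$ to $y$. The integral curves of $\nabla\varphi$ are transversal to $\{x^2=0\}$, so the support of $(\rho^++\rho^-)|_Y$ also shrinks to $y$. By (10) and $\sigma_0(y,\eta)=\mathbf c(y)$, the left side of (24) equals
$$
\big(\hat g(X(y),\ell)+o(1)\big)\int_Y(\rho^++\rho^-)\,dS .
$$
This is nonzero when the support of $\rho$ is small, contradicting (24). So μ-LS fails on $U$, and Theorem A is proved. ∎
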